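\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title{STRIPES IN THE CONTINUUM LIMIT OF THE\\
NON-COMMUTATIVE $\lambda\phi^4$ MODEL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that stripes of finite width form in the continuum limit of the
$\lambda\phi^4$ model with two non-commutative (NC) spatial coordinates and a
commutative Euclidean time. The limit is the double scaling limit of the
twisted matrix model, at fixed $\theta$ and fixed small $\lambda^2\theta$.
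The earlier evidence for stripes in this limit was numerical, and came from
the disordered phase. We locate the threshold at the renormalized mass
$M^2\simeq-3p_*^2$, where $p_*=(\lambda/8\pi\theta)^{1/3}$. Above it, the
continuum field is close to a free field whose energy has a dip at $p_*$.
Just below it, the field is close to a static cosine wave with wave number
$p_*$ and an explicit amplitude. This pattern is coherent over a number of
stripes which grows as a power of $1/(\lambda^2\theta)$. All error bounds are
uniform in the lattice spacing and the volume. Order at infinite distance,
at fixed coupling, is not proved.
\end{abstract}

\section{The Non-Commutative Lattice}

The NC plane, $[\hat x_1,\hat x_2]=i\theta$, can be regularized by
$N\times N$ matrices \cite{AMNS}. For odd $N$ they describe a periodic
lattice of spacing $a$, with
\begin{equation}
\theta=Na^2/\pi .
\end{equation}
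We add a commutative time $t$ with $N$ sites, so that the box has side
$L=Na$. The double scaling limit is $N\to\infty$ at fixed $\theta$. It sends
$a$ to zero and $L$ to infinity.

Let $\Gamma_1,\Gamma_2$ be unitary, with $\Gamma_\mu^N=1$ and
$\Gamma_2\Gamma_1=e^{i\pi(N+1)/N}\Gamma_1\Gamma_2$. To each momentum
$k=(k_0,\vec p\,)=2\pi n/L$ in the Brillouin zone belongs the unitary plane
wave
\[
e_k(t)=e^{ik_0t}\,e^{2\pi i n_1n_2/N}\,\Gamma_2^{-2n_1}\Gamma_1^{2n_2},
\qquad e_ke_q=e^{-i\theta\,k\wedge q/2}\,e_{k+q},
\]
where $k\wedge q=k_1q_2-k_2q_1$. Conjugation by $\Gamma_\mu$ multiplies $e_k$
by $e^{iak_\mu}$. The $e_k$ are orthonormal for the trace
$\tau(F)=N^{-2}\sum_t\mathrm{Tr}\,F(t)$. We write $p=|\vec p\,|$ and
$\int_k=L^{-3}\sum_k$, and functions of $k$ act as Fourier multipliers.

We read a random Hermitian field $F=\sum_k\hat F(k)e_k$ as the function
$F(x)=\sum_k\hat F(k)e^{ik\cdot(x+y)}$ on $\mathbb R^3$. The origin $y$ is
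uniformly distributed in the box, which makes this function stationary.

\section{The 3d Model and Its Mass Renormalization}

The action simulated by Bietenholz, Hofheinz and Nishimura \cite{BHN} is
\[
S=N\,\mathrm{Tr}\sum_t\Big\{\tfrac12\sum_{\mu=1}^2
\big[\Gamma_\mu\bar\phi\,\Gamma_\mu^\dagger-\bar\phi\big]^2
+\tfrac12\big[\bar\phi(t+a)-\bar\phi(t)\big]^2
+\tfrac{\bar m^2}2\bar\phi^2+\tfrac{\bar\lambda}4\bar\phi^4\Big\}.
\]
With $\bar\phi=\sqrt a\,\phi$, $\bar m^2=a^2m^2$ and $\bar\lambda=a\lambda$ it
becomes
\begin{equation}
S=L^3\,\tau\Big[\tfrac12\phi(K+m^2)\phi+\tfrac\lambda4\phi^4\Big],\qquad
K(k)=\frac4{a^2}\sum_{\mu=0}^2\sin^2\frac{ak_\mu}2 .
\end{equation}
We hold $\lambda$ and $\theta$ fixed. They define a momentum and a
dimensionless coupling,
\begin{equation}
p_*=\Big(\frac{\lambda}{8\pi\theta}\Big)^{1/3},\qquad
g=\frac\lambda{p_*}=(8\pi\lambda^2\theta)^{1/3}.
\end{equation}
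Only the planar tadpole and the planar sunset are subtracted. With
$C=(K+p_*^2)^{-1}$ we set
\begin{equation}\label{mass}
m^2=M^2-2c+b,\qquad c=\lambda\int_kC(k),\qquad
b=\lambda^2\int_k\int_qC(k)C(q)C(k+q),
\end{equation}
and we parameterize the renormalized mass as $M^2=-(3+\delta)p_*^2$.

\section{The Phase Diagram}

The non-planar tadpole diverges at small momentum \cite{MRS}. Gubser and
Sondhi \cite{GS} combined this fact with Brazovskii's self-consistent
approximation \cite{Br} and predicted a striped phase. Other approximate
treatments followed \cite{approx}. The simulations of Ref.~\cite{BHN} found
stripes on finite lattices. Their survival in the double scaling limit was
inferred from a dip in the dispersion relation, measured in the disordered
phase. The numerical evidence in two dimensions is of a similar kind
\cite{2d}. The rigorous constructions of Ref.~\cite{GW} concern two
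dimensions and a harmonic potential, which breaks translation invariance.
We know of no earlier proof of stripe formation in the continuum model.

To measure the distance from a stripe pattern, fix a real Schwartz function
$\chi$, in units of $p_*$, with $\hat\chi(k)=1$ for $|k|\le2p_*$. For
$\delta>0$ put
\begin{equation}
A^2=\frac{4\delta p_*^2}{3\lambda},\qquad
\mathrm{dist}_r(\phi)=\min_{|\vec n|=1,\ \alpha}\ \
\mathop{\mathrm{average}}_{|x|\le r/p_*}\
\Big|\frac{\chi*\phi(x)}A-\cos(p_*\vec n\cdot\vec x+\alpha)\Big| .
\end{equation}
The average runs over a ball in space and time.

\begin{theorem}
There are constants $g_0,c_0>0$ such that the following holds for $g<g_0$
and $|\delta|\le1$.

\smallskip\noindent
(a) In the double scaling limit the laws of $\phi$ are tight in
$\mathcal S'(\mathbb R^3)$. Their limit points are translation invariant.
Below, $\phi$ denotes any limit point.

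\smallskip\noindent
(b) Let $\delta\le-g^{1/7}$. Then $\phi$ can be coupled to the centered
Gaussian field $\phi_G$ with propagator $1/(k_0^2+E^2)$, where
\begin{equation}\label{disp}
E^2(p)=p^2+M^2+\frac{\lambda\,e^{-\theta p_*p}}{4\pi\theta p},
\end{equation}
in such a way that every real Schwartz function $f$ with $|\hat f|\le1$ obeys
\[
\E\big[f*(\phi-\phi_G)(x)\big]^2\le c_0\,p_*\,g^{7/16}|\delta|^{-3}\ln(1/g).
\]

\noindent
(c) Let $\delta\ge g^{1/7}$. Then, for all $r\ge1$,
\begin{equation}\label{main}
\E\,\mathrm{dist}_r(\phi)\le c_0\,r^3\delta^{1/64}.
\end{equation}
\end{theorem}

The bound in (b) is at most $c_0p_*g^{1/112}\ln(1/g)$. The function
(\ref{disp}) has its minimum, $(|\delta|+O(g))p_*^2$, near $p_*$. It is the
one-loop expression \cite{MRS,GS}, now with a non-perturbative error bound.

Part (c) is the main result. For small $\delta$, typical continuum
configurations consist of parallel static stripes of width
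\begin{equation}\label{width}
\pi/p_*=2\pi\,(\pi\theta/\lambda)^{1/3}.
\end{equation}
Uniform order, checkerboards and random superpositions of waves are excluded.
At $\delta=g^{1/7}$ the pattern is coherent for $r\ll g^{-1/1344}$. We have
not tried to optimize the exponents.

\section{Renormalization}

From now on $p_*=1$, so that $\lambda=g=8\pi\theta$. We take $\lambda$ small,
and $N$ large depending on $\lambda$. The symbols $\lesssim$ and $O$ hide
constants that do not depend on $\lambda$, $\delta$, $N$ or the scale index
$j$ below.

We use the variational method which Barashkov and Gubinelli developed for the
commutative model \cite{BG}, including their shift of the drift. For
semiclassical limits of commutative models see Ref.~\cite{LD}. Here the
volume diverges, and $F\mapsto WFW$ is not a multiplication operator. We
therefore work with norms per unit volume, and we replace their paraproduct
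estimates by conditioning on low momenta.

\subsection*{The non-planar tadpole}

Let $W$ be Gaussian with $\E|\hat W(k)|^2=\lambda C(k)/L^3$. Relative to the
law of $W$, the field $\psi=\sqrt\lambda\,\phi$ has weight
$e^{-L^3V(\psi)/\lambda}$, where
$V(\psi)=\tau[\psi^4/4+(m^2-1)\psi^2/2]$. For random matrix fields we write
\[
\ip F{F'}=\E\,\tau(FF'),\qquad\|F\|_r=(\E\,\tau|F|^r)^{1/r}.
\]
These norms obey H\"older's inequality. For deterministic $F$ we have
$\E[WFW]=\Sigma F$, where
\[
\Sigma(k)=\lambda\,G(0,\theta k_2,-\theta k_1),\qquad
G(x)=\int_qC(q)e^{iq\cdot x}.
\]
We use three standard properties of the massive lattice Green function $G$,
with $|x|$ the distance on the torus:
\begin{itemize}
\item $0<G(x)\lesssim e^{-\mathrm{const}\,|x|}/(|x|+a)$;
\item $G(x)\gtrsim1/(|x|+a)$ for $|x|\le1$;
\item $G(x)\to e^{-|x|}/4\pi|x|$ locally uniformly in $x\ne0$.
\end{itemize}
The points $(\theta k_2,-\theta k_1)=2a(n_2,-n_1)$ run exactly once through
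the lattice plane. The sum of $G$ over $\nu$ sites of this plane is
$\lesssim\min(\sqrt\nu/a,\,1/a^2)$. Since $La=\pi\theta$, we obtain
\begin{equation}\label{S1}
\Sigma(k)\gtrsim\frac1{p+1/L}\quad(p\le1),\qquad
\int_{|k|<2^j}\Sigma(k)\lesssim2^j\min(2^j,1/\lambda).
\end{equation}
Moreover
\begin{equation}\label{S2}
K+\Sigma-3\ge w-O(\lambda),\qquad w(k):=\min\{1,\ k_0^2+(p-1)^2\}.
\end{equation}
Indeed, only the bounded region $K<4$ matters. There $K\to k^2$ and
$\Sigma\ge\min(2/p,4)-O(\lambda)$, and we use
$p^2+2/p-3=(p-1)^2(1+2/p)$. At the lattice momentum $k_*$ nearest to
$(0,1,0)$ we have $K+\Sigma-3=O(\lambda)$.

\subsection*{Momentum shells}

For $j\ge1$ let $P_j$ project on $\max_\mu|k_\mu|<2^j$. Put $P_0=0$,
$\Pi_j=P_j-P_{j-1}$ and $F_j=P_jF$. Let $J$ be the first index with $P_J=1$,
so $2^J\lesssim1/a$.

For an invertible isometry of a non-commutative $L^r$ space, $1<r<\infty$,
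the spectral projections onto arcs of the unit circle have norms bounded in
terms of $r$ only \cite{BGM}. Applied to the three lattice translations, this
gives the first of the bounds
\begin{equation}\label{proj}
\|P_jF\|_r\lesssim\|F\|_r,\qquad\|C\Pi_jF\|_r\lesssim4^{-j}\|F\|_r .
\end{equation}
The second follows because $C$, multiplied by a smooth bump function that
equals one on the shell, is a combination of translations of total weight
$O(4^{-j})$.

During the interval $s\in I_j=[j-1,j]$ we let the modes of shell $j$ perform
Brownian motions. This defines a martingale $W_s$, with $W_J=W$ and
covariance $\lambda C_s/L^3$, where $C_s=C(P_{j-1}+(s-j+1)\Pi_j)$. Whenever
$s$ and $j$ occur together, $s\in I_j$. The Wick polynomials
\[
B_s={:}W_s^3{:}\,,\qquad H_sF={:}W_s^2F+W_sFW_s+FW_s^2{:}
\]
are martingales. At $s=J$ the subtracted terms are $(2c+\Sigma)W$ and
$(2c+\Sigma)F$. Put $j'=\lfloor j/8\rfloor$ and $\tilde W_s=W_s-W_{j'}$, and
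define $\tilde H_s$ like $H_s$, with $\tilde W_s$ in place of $W_s$.

Each Wick contraction inserts two unitaries, with total weight at most
$\lambda\int_kC_s\lesssim\lambda2^j$. Hence, for even $r$ and for $F$ known at
time $j'$,
\begin{equation}\label{wick}
\|W_s\|_r\lesssim(\lambda2^j)^{1/2},\qquad
\|B_s\|_r\lesssim(\lambda2^j)^{3/2},\qquad
\|\tilde H_sF\|_r\lesssim\lambda2^j\|F\|_r .
\end{equation}
We also need the elementary convolution bounds
\begin{equation}\label{conv}
(C_s*C_s)(k)\lesssim(1+|k|)^{-1},\qquad(C_s*C_s*C_s)(k)\lesssim j .
\end{equation}

\subsection*{The variational problem}

A drift is an adapted Hermitian process $\xi_s=\Pi_j\xi_s$. We put
$Z=\int C^{1/2}\xi_s\,ds$, and require $\int\|\xi_s\|_2^2ds$ and $\|Z\|_4$ to
be finite. Note that $Z_j$ is known at time $j$.

The relative entropy of $W+Z$ with respect to $W$ is at most
$(L^3/2\lambda)\int\|\xi_s\|_2^2ds$. On a suitable filtered space there is a
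drift $\xi^*$ for which equality holds and $W+Z^*$ has the law of $\psi$
(F\"ollmer's drift; see Proposition~1 and Theorem~2 of Lehec \cite{BD}). By
the Gibbs principle, $\xi^*$ minimizes
\[
\cF(\xi)=\E V(W+Z)+\tfrac12\int\|\xi_s\|_2^2\,ds .
\]
We remove the singular part of the drift by defining
\[
\beta_s=C^{1/2}\Pi_jB_s,\qquad\gamma_s=C^{1/2}\Pi_j\tilde H_sZ_{j'},\qquad
l_s=\xi_s+\beta_s+\gamma_s .
\]
Let $Y$, $U$, $X$ be the integrals of $C^{1/2}\beta_s$, $C^{1/2}\gamma_s$,
$C^{1/2}l_s$. Then $Z=X-Y-U$. Since $j'<j$, any $l$ determines $\xi$ shell by
shell. The Cauchy--Schwarz inequality gives
$\ip X{(K+1)X}\le\int\|l_s\|_2^2ds$.

\begin{lemma}\label{shift}
For $r=2,4$ we have
\[
\|Z-X\|_r\lesssim\lambda^{3/2}+\lambda\|X\|_r,\qquad
\ip{Z-X}{\Sigma(Z-X)}\lesssim\lambda^3+\lambda^2\|X\|_2^2 .
\]
Each mode of $W$ is uncorrelated with $Y$ and with $U$.
\end{lemma}

\begin{proof}
By (\ref{proj}) and (\ref{wick}), for even $r$,
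\begin{equation}\label{YU}
\|\Pi_jY\|_r\lesssim\lambda^{3/2}2^{-j/2},\qquad
\|\Pi_jU\|_r\lesssim\lambda2^{-j}\|Z_{j'}\|_r .
\end{equation}
Summing over $j$ and using that $\lambda$ is small gives the first bound. By
(\ref{conv}) and the independence of $\tilde W_s$ and $Z_{j'}$, each mode of
$Y+U$ in shell $j$ has second moment
$\lesssim L^{-3}16^{-j}(j\lambda^3+\lambda^2\|Z\|_2^2)$. Now (\ref{S1}) gives
the second bound. Finally, $Y$ has Wick degree three, and conditionally on
time $j'$ the field $\Pi_jU$ has Wick degree two.
\end{proof}

The key estimate identifies an effective action for $X$. Put
$D=M^2-1+\Sigma$ and
\begin{align*}
\cG(l)&=\tfrac12\int\|l_s\|_2^2ds+\ip{W+\tfrac12X}{DX},\\
\cN(l)&=\int\|l_s\|_2^2ds+\ip X{\Sigma X},\qquad
\cK=\lambda+\cN(l)+\|X\|_4^4 .
\end{align*}

\begin{proposition}
There is a number $\cF_0$, independent of the drift, such that
\begin{equation}\label{eff}
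\cF(\xi)=\cF_0+\cG(l)+\tfrac14\|X\|_4^4+O(\lambda^{7/16}\cK).
\end{equation}
\end{proposition}

Its proof requires a bound on the non-planar sunsets.

\subsection*{The sunset diagrams}

The operator $\int_{I_j}\E[H_sC\Pi_jH_s]\,ds$ is the multiplier
\[
\sigma_j(q)=\frac{\lambda^2}2\int_{I_j}ds\int_k\int_{k'}
C_s(k)\,C_s(k')\,(C\Pi_j)(k+k'+q)\,|\Omega|^2 .
\]
Here $\Omega\,e_{k+k'+q}$ is the sum of the six ordered products of
$e_k,e_{k'},e_q$. Define $\tilde\sigma_j$ with $\tilde H_s$ in place of $H_s$.
Define $b_j$ by setting $q=0$ and replacing $|\Omega|^2$ by $6$. All three are
$O(\lambda^2)$. Since $C\Pi_j=\partial_sC_s$, we have $\sum_jb_j=b$.

\begin{lemma}\label{sunset}
If $q$ lies in the range of $P_{j'}$ and $|\vec q\,|\ge2^{-j/2}$, then
$|\sigma_j(q)-b_j|+|\tilde\sigma_j(q)-b_j|\lesssim j\lambda2^{-j/2}$.
\end{lemma}

\begin{proof}
In $\sigma_j-\tilde\sigma_j$ one of $k,k'$ lies in the range of $P_{j'}$, so
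this difference is $O(\lambda^22^{j'-j})$. The six diagonal terms of
$|\Omega|^2$ give $b_j+O(\lambda^22^{j'-j})$. This follows from (\ref{conv})
and $\int_k|(C\Pi_j)(k+q)-(C\Pi_j)(k)|\lesssim|q|$.

Each of the other terms carries a phase
$\exp i\theta(\epsilon_1k\wedge k'+\epsilon_2k\wedge q+\epsilon_3k'\wedge q)$,
with $\epsilon_i\in\{0,\pm1\}$ not all zero. By symmetry we may assume
$(\epsilon_1,\epsilon_3)\ne(0,0)$. At fixed $k$, the phase is a constant times
$e^{ix\cdot k'}$, where the lattice site $x$ is
$\theta(\epsilon_1\vec k-\epsilon_3\vec q\,)$ rotated by a right angle.

We sum by parts in the direction of the largest component of $x$. Along such
a line, $C_s(k')(C\Pi_j)(k+k'+q)$ is a product of two functions with
boundedly many monotone pieces. Its variation is therefore
$\lesssim4^{-j}/(1+|k'_\perp|^2)$, and $|k'_\perp|\lesssim2^j$. Hence
\[
\Big|\int_{k'}C_s(k')(C\Pi_j)(k+k'+q)\,e^{ix\cdot k'}\Big|
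\lesssim\min\big(2^{-j},\ j4^{-j}/|x|\big).
\]
The momenta $k$ with $|x|\ge\theta2^{-j/2}$ thus contribute
$\lesssim\lambda^2j2^{-j/2}/\theta\lesssim j\lambda2^{-j/2}$. If
$\epsilon_1=0$, these are all momenta. If $\epsilon_1\neq0$, the remaining
$\vec k$ have measure $O(2^{-j})$, and they contribute $O(\lambda^24^{-j})$.
\end{proof}

\subsection*{Proof of the Proposition}

We expand $V(W+Z)$ and use (\ref{mass}):
\begin{align*}
\cF(\xi)=\E V(W)&+\tfrac12\int\|\xi_s\|_2^2ds+\ip{B_J}Z+\tfrac12\ip Z{H_JZ}\\
&+\ip W{Z^3}+\tfrac14\|Z\|_4^4+\ip{W+\tfrac12Z}{(D+b)Z}.
\end{align*}
By Lemma~\ref{shift}, replacing $Z$ by $X$ in $\|Z\|_4^4$ and in
$\ip{W+\frac12Z}{DZ}$ costs $O(\lambda\cK)$. By the martingale property, the
last three terms of the first line add up to
\[
\int\Big[\tfrac12\|\xi_s\|_2^2
+\ip{\beta_s+C^{1/2}\Pi_jH_sZ_{j-1}}{\xi_s}\Big]ds
+\tfrac12\sum_j\ip{\Pi_jZ}{H_j\Pi_jZ}.
\]
Put $\rho_s=C^{1/2}\Pi_jH_sZ_{j-1}-\gamma_s$ and $\Xi_s=H_sC\Pi_jB_s$. The
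square bracket equals
\[
\tfrac12\|l_s\|_2^2-\tfrac12\|\beta_s\|_2^2-\tfrac12\|\gamma_s\|_2^2
-\ip{\Xi_s}{Z_{j-1}}+\ip{\rho_s}{l_s-\gamma_s}.
\]
Write $Z=R-Y$, with $R=X-U$, and collect the drift-independent terms in
$\cF_0$. What remains of the error in (\ref{eff}) is the sum over $j$ of
\begin{align*}
T_1&=\int_{I_j}\ip{\rho_s}{l_s-\gamma_s}\,ds,&
T_2&=\tfrac12\ip{\Pi_j(R-2Y)}{H_j\Pi_jR},\\
T_3&=\ip{W_j}{Z_j^3-Z_{j-1}^3},&
T_4&=\tfrac12b_j\|Z\|_2^2-\tfrac12\ip{Z_{j'}}{\tilde\sigma_jZ_{j'}},\\
T_5&=b_j\ip WR-\int_{I_j}\ip{\Xi_s}{R_{j-1}}\,ds .
\end{align*}
From (\ref{proj}), (\ref{wick}), (\ref{YU}), Lemma~\ref{shift} and
interpolation we have
\begin{gather*}
\|Z_j\|_4+\|\Pi_jR\|_4\lesssim\cK^{1/4},\qquad
\|Z\|_2^2+\ip Z{\Sigma Z}\lesssim\cK,\qquad
\|\gamma_s\|_2\lesssim\lambda\cK^{1/2},\\
\|\Pi_jR\|_2\lesssim2^{-j}\cK^{1/2},\qquad
\|\Pi_jR\|_{16/7}\lesssim2^{-3j/4}\cK^{7/16},\qquad
\|Z-Z_{j'}\|_2\lesssim2^{-j/16}\cK^{1/2}.
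\end{gather*}

\emph{Term $T_1$.} H\"older's inequality and interpolation give
\[
\|H_s(Z_{j-1}-Z_{j'})\|_2\lesssim\lambda2^j\|Z_{j-1}-Z_{j'}\|_3
\lesssim\lambda2^j\,2^{-j/48}\cK^{1/3}.
\]
Every term of $H_s-\tilde H_s$ contains a factor $W_{j'}$ or its contraction,
so $\|(H_s-\tilde H_s)Z_{j'}\|_2\lesssim\lambda2^{(j+j')/2}\cK^{1/4}$. The
multiplier $C^{1/2}\Pi_j$ gains $2^{-j}$. Thus
$|T_1|\lesssim\lambda2^{-j/48}(\cK^{5/6}+\cK^{3/4})$.

\emph{Term $T_2$.} H\"older's inequality, with exponent $16$ for the factors
$W_j$ and $16/7$ for the others, gives
$|T_2|\lesssim\lambda2^{-j/4}\cK^{7/8}$.

\emph{Term $T_3$.} The difference of cubes is a sum of three products. Each
has one factor $\Pi_jZ=\Pi_jR-\Pi_jY$, and two factors equal to $Z_j$ or
$Z_{j-1}$. The part with $\Pi_jR$ is at most
\[
\mathrm{const}\,\|W_j\|_{16}\|\Pi_jR\|_{16/7}\,\cK^{1/2}
\lesssim\lambda^{1/2}2^{-j/4}\cK^{15/16}.
\]
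In the part with $\Pi_jY$ we replace the two other factors by $Z_{j'}$. The
cost is
\[
\lesssim\|W_j\|_8\|\Pi_jY\|_8\|Z-Z_{j'}\|_2\,\cK^{1/4}
\lesssim\lambda^22^{-j/16}\cK^{3/4}.
\]
We then condition on time $j'$. Since $W_j$ has degree one in the later
increments, only the part $B_{j'}+H_{j'}\tilde W_s$ of $B_s$ contributes. Its
contribution to $\Pi_jY$ has $L^4$ norm
$\lesssim4^{-j}\lambda^{3/2}2^{j'+j/2}$. The remaining term is therefore
$\lesssim\lambda^22^{j'-j}\cK^{1/2}$.

\emph{Term $T_4$.} The modes outside the range of $P_{j'}$ give
$O(\lambda^22^{-j/8}\cK)$. For the other modes we use Lemma~\ref{sunset},
except when $|\vec q\,|<2^{-j/2}$. In that case (\ref{S1}) gives
$1\lesssim2^{-j/2}\Sigma(q)$, because $1/L\le2^{-J/2}$ for large $N$. Hence
$|T_4|\lesssim j\lambda2^{-j/8}\cK$.

\emph{Term $T_5$.} The polynomial $\Xi_s$ has Wick components of degree $5$,
$3$ and $1$. Each mode of the component of degree $5$ has variance
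\[
\lesssim L^{-3}\lambda^5\Big(\int_kC_s\Big)^216^{-j}\sup(C_s*C_s*C_s)
\lesssim L^{-3}\lambda^5j4^{-j}.
\]
The same bound holds for degree $3$, where the single contraction produces a
kernel of size $O(\lambda2^{-j})$. Paired with $R_{j-1}$, these two components
give
\[
\lesssim\lambda^{5/2}j^{1/2}\sum_{i<j}2^{3i/2-j}\,2^{-i}\cK^{1/2}
\lesssim\lambda^{5/2}j^{1/2}2^{-j/2}\cK^{1/2}.
\]
The derivative of $B_s$ with respect to $W_s$ is $H_s$. The component of
degree $1$ is therefore $\E[H_sC\Pi_jH_s]W_s$, and we are left with
$b_j\ip WR-\ip{\sigma_jW}{R_{j-1}}$. Here the shells $i>j'$ give
\[
\lesssim\lambda^2\sum_{i>j'}\|\Pi_iW\|_2\|\Pi_iR\|_2
\lesssim\lambda^{5/2}2^{-j/16}\cK^{1/2}.
\]
The lower shells give at most $\|(b_j-\sigma_j)W_{j'}\|_2\|R\|_2$. This is
$\lesssim j\lambda^{3/2}2^{(j'-j)/2}\cK^{1/2}$, by Lemma~\ref{sunset} and
because the modes of $W$ with $|\vec q\,|<2^{-j/2}$ have total variance
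$O(\lambda2^{-j})$.

\smallskip
All these bounds are summable in $j$. Since $\lambda\le\cK$, every product of
powers of $\lambda$ and $\cK$ which occurs is at most $\lambda^{7/16}\cK$.
This proves (\ref{eff}). \hfill$\square$

\subsection*{Existence of the limit}

By (\ref{S1}) we have $\ip W{\Sigma W}\lesssim\lambda\ln(1/\lambda)$.
Together with $|\ip WX|\le\sum_j\|\Pi_jW\|_2\|\Pi_jX\|_2$ this gives
\begin{equation}\label{lin}
|\ip W{DX}|\lesssim\big(\lambda\ln(1/\lambda)\,\cN(l)\big)^{1/2}.
\end{equation}
Since $\|X\|_2\le\|X\|_4$, it follows that
$\cG(l)+\frac14\|X\|_4^4\ge\cK/8-O(1)$. We mark the quantities which belong to
$\xi^*$ by a star. Comparing $\xi^*$ with the drift $l=0$ in (\ref{eff}), we
find
\begin{equation}\label{apriori}
\cK^*\lesssim1 .
\end{equation}
Hence $\|C^{1/2}\psi\|_2\lesssim1$. By stationarity,
$\E|\psi(f)|^2\lesssim\sup_k(1+k^2)|\hat f(k)|^2$ for every test function $f$.
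This implies tightness, and stationarity passes to the limit. Part (a) is
proved.

\section{The Dispersion Relation}

Let $\delta\le-\lambda^{1/7}$. By (\ref{S2}), $K+M^2+\Sigma\ge|\delta|/2$. The
quadratic part of $2\cG$ is $\cQ(l)=\int\|l_s\|_2^2ds+\ip X{DX}$, and it
satisfies
\[
\cQ(l)\ge\tfrac12|\delta|\,\|X\|_2^2,\qquad
\cQ(l)\ge\cN(l)-5\|X\|_2^2 .
\]
Hence $\cQ\gtrsim|\delta|\,\cN$.

Minimizing $\cG$ is a linear-quadratic control problem for each mode. With
$X_s=\int_0^sC^{1/2}l_{s'}\,ds'$, It\^o's formula shows that it is solved by
the feedback
\[
l^G_s=-C^{1/2}\Pi_jD\,[1+(j-s)CD]^{-1}(W_s+X^G_s).
\]
The field $W+X^G$ is then Gaussian, with propagator
$\lambda C/(1+CD)=\lambda/(K+M^2+\Sigma)$. Since $\cG$ is quadratic,
$\cG(l)-\cG(l^G)=\frac12\cQ(l-l^G)$.

From $\cG(l^G)\le\cG(0)=0$ and (\ref{lin}) we obtain
\[
\cN(l^G)\lesssim\kappa:=\lambda\ln(1/\lambda)/\delta^2 .
\]
The field $X^G$ is Gaussian with uncorrelated modes, so Wick's theorem gives
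$\|X^G\|_4^4\lesssim\|X^G\|_2^4\lesssim\kappa^2\lesssim\lambda^{7/16}\kappa$.
Comparing $l^*$ with $l^G$ in (\ref{eff}) yields
\[
\cQ(l^*-l^G)+\|X^*\|_4^4\lesssim
\lambda^{7/16}\big(\cN(l^*-l^G)+\|X^*\|_4^4+\kappa\big).
\]
As $\lambda^{7/16}\ll|\delta|$, the first two terms on the right are absorbed
by the left side. With Lemma~\ref{shift} we conclude that
\[
\|(W+Z^*)-(W+X^G)\|_2^2\lesssim\lambda^{7/16}\kappa/|\delta| .
\]
Dividing by $\lambda$ gives the bound of part (b) on the lattice. The lattice
propagator $1/(K+M^2+\Sigma)$ is bounded, and for $p\ne0$ it converges to
$1/(k_0^2+E^2)$. The coupled pair of fields is tight, so Fatou's lemma
completes the proof of (b).

\section{Stripes in the Continuum Limit}

Let $\delta\ge\lambda^{1/7}$, and put $A_0^2=\lambda A^2=4\delta/3$. As a
competitor we take $X=\frac12A_0(e_{k_*}+e_{-k_*})$. It arises from
$l_s=C^{-1/2}X$ on $I_1$ and $l_s=0$ afterwards, and it gives
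\[
\cG(l)+\tfrac14\|X\|_4^4=-\tfrac14\delta A_0^2+\tfrac3{32}A_0^4+O(\lambda)
=-\tfrac16\delta^2+O(\lambda).
\]
For the minimizer we use (\ref{S2}), (\ref{eff}), (\ref{lin}) and
(\ref{apriori}). This leads to
\[
\tfrac12\ip{X^*}{(w-\delta)X^*}+\tfrac14\|X^*\|_4^4
\le-\tfrac16\delta^2+O(\lambda^{7/16}).
\]
In terms of $z=X^*/A_0$, and because $\lambda\le\delta^7$, it reads
\begin{equation}\label{key}
\frac3{2\delta}\ip z{wz}+\|z\|_4^4-\tfrac32\|z\|_2^2+\tfrac38\lesssim\delta .
\end{equation}
In particular $\|z\|_4\lesssim1$ and $\ip z{wz}\lesssim\delta$. Thus $z$ is
concentrated near the ring $k_0=0$, $p=1$.

For finite superpositions of waves on a ring, it is classical that stripes
minimize the quartic term \cite{Br}. We need a stability version of this fact
for arbitrary random fields. For a stationary function we write
$|F|_r=(\E|F(x)|^r)^{1/r}$, so that $|F|_2=\|F\|_2$. The operators $\nabla$
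and $\Delta$ are spatial. We may assume that $\varepsilon=\delta^{1/16}$ is
small, since otherwise (\ref{main}) follows from $\|z\|_2\lesssim1$.

\subsection*{Removing the star product}

Fix a Schwartz probability density $\mu$ on $\mathbb R^3$ with $\hat\mu$ even
and supported in the unit ball. Put $v=\hat\mu(\delta k)z$. By Poisson
summation this multiplier is an average of lattice translations, so
$\|v\|_4\le\|z\|_4$. Also $|v-z|_2\lesssim\delta^{1/2}$, since
$|1-\hat\mu(\delta k)|\lesssim\delta+w^{1/2}$.

In momentum space, $\|v\|_4^4$ and $|v|_4^4$ differ only by the phase
$\exp(-\frac i2\theta\sum_{\nu<\nu'}k^\nu\wedge k^{\nu'})$. This phase minus
one, cut off smoothly at momenta of order $1/\delta$, has a Fourier transform
with $L^1$ norm $O(\theta/\delta^2)$. H\"older's inequality therefore gives
\[
|v|_4^4\le\|z\|_4^4+O(\delta).
\]

\subsection*{Projecting on the ring}

Let $v_1$ be obtained from $v$ by a smooth multiplier with values in $[0,1]$,
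which equals one within distance $\varepsilon$ of the ring and vanishes beyond
$2\varepsilon$. Its kernel has $L^1$ norm $O(\varepsilon^{-1/2})$, by the
Cauchy--Schwarz inequality and Plancherel's theorem in the spatial variables.
Hence
\[
|v_1|_4\lesssim\varepsilon^{-1/2},\qquad
|v-v_1|_2\lesssim\delta^{1/2}/\varepsilon=\varepsilon^7 .
\]
To restore the sharp bound on the fourth moment, we cut off large values. Let
\[
\mathcal O=\{y:\ |v_1(x)|\le\varepsilon^{-3}(1+\varepsilon|x-y|)
\ \text{for all }x\},\qquad
\zeta=\hat\mu(k/\varepsilon)\,1_{\mathcal O},\qquad u=\zeta v_1 ,
\]
where the last product is pointwise. Then $0\le\zeta\le1$.

If $|v_1(x)|=h\varepsilon^{-3}$ with $h>1$, then $\mathcal O$ avoids the open
ball of radius $(h-1)/\varepsilon$ around $x$. Hence $\zeta(x)\lesssim1/h$,
and so $|u(x)|\lesssim\varepsilon^{-3}$ everywhere. Since $v_1$ has bounded
momenta, the supremum of $|v_1|^4$ over a unit cube has expectation
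$\lesssim|v_1|_4^4$. A union bound over cubes gives
\[
\E(1-\zeta)=\mathrm{Prob}(0\notin\mathcal O)\lesssim
\varepsilon^{12}\,|v_1|_4^4\int\frac{d^3x}{(1+\varepsilon|x|)^4}
\lesssim\varepsilon^7 .
\]
It follows that $|(1-\zeta)v|_2\lesssim\varepsilon^{7/4}$, and so
$|u-z|_2\lesssim\varepsilon$. By convexity,
\[
\E v^4\ge\E(\zeta v)^4\ge\E u^4-4\,\E|u^3(v-v_1)|\ge\E u^4-O(\varepsilon).
\]
Inserting this into (\ref{key}) yields
\begin{equation}\label{quartic}
\E u^4-\tfrac32\E u^2+\tfrac38\lesssim\varepsilon .
\end{equation}
The momenta of $u$ lie within $3\varepsilon$ of the ring. So every fixed
derivative of $u$ is $O(1)$ in the norm $|\cdot|_4$, and
$|\partial_0u|_2\lesssim\varepsilon$. By the same kernel bound as before,
$f=(\Delta+1)u$ and its derivatives are $O(\varepsilon^{1/2})$ in the norm
$|\cdot|_4$.

\subsection*{Constant amplitude}

Consider $Q=u^2+|\nabla u|^2=(2+\frac12\Delta)u^2-uf$. Functions of this type
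are a standard tool for detecting one-dimensional solutions of elliptic
equations \cite{CGS}. By stationarity,
$\E u^3f=\E u^4-3\,\E u^2|\nabla u|^2$. Therefore
\[
\E|\nabla(u^2)|^2=\tfrac43\E u^4+O(\varepsilon^{1/2}),\qquad
\E Q=2\,\E u^2+O(\varepsilon^{1/2}).
\]
The field $u^2$ has only spatial momenta $p\le2+O(\varepsilon)$. For these,
$(2-p^2/2)^2\le4-p^2+O(\varepsilon)$. Hence
\[
\E Q^2\le4\,\E u^4-\E|\nabla(u^2)|^2+O(\varepsilon^{1/2})
=\tfrac83\E u^4+O(\varepsilon^{1/2}).
\]
Together with (\ref{quartic}) this gives
\[
\E(Q-1)^2\le\tfrac83\big(\E u^4-\tfrac32\E u^2+\tfrac38\big)
+O(\varepsilon^{1/2})\lesssim\eta^2,\qquad\eta:=\varepsilon^{1/4}=\delta^{1/64}.
\]
Since $Q$ has bounded momenta, also $|\nabla Q|_2+|\Delta Q|_2\lesssim\eta$.

\subsection*{Constant direction}

Let $u''$ be the spatial Hessian. Direct computation gives
\[
\tfrac12\nabla Q=(u''+u)\nabla u,\qquad
\tfrac12\Delta Q=-2\det u''+f^2-uf+\nabla u\cdot\nabla f .
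\]
So the defect $d=|Q-1|+|f|+|(u''+u)\nabla u|+|\det u''|$ obeys
$|d|_2\lesssim\eta$. We claim that at every point there are a unit vector
$\vec n$ and an angle $\alpha$ with
\begin{equation}\label{jet}
|u-\cos\alpha|+|\nabla u+\vec n\sin\alpha|
+|u''+u\,\vec n\otimes\vec n|\lesssim d .
\end{equation}
We always have $|u|+|\nabla u|+|u''|\lesssim1+d$, which settles the claim
unless $d$ is small. For small $d$ there are two cases.
\begin{itemize}
\item If $|\nabla u|^2\ge1/3$, take $\vec n=\nabla u/|\nabla u|$. Then
$u''\vec n=-u\vec n+O(d)$, and $\mathrm{tr}\,u''=-u+O(d)$ shows that the
remaining entry of $u''$ is $O(d)$.
\item If $u^2\ge1/3$, the trace and the determinant show that $u''$ has
eigenvalues $-u+O(d)$ and $O(d)$. Take for $\vec n$ the first eigenvector.
Then $(u''+u)\nabla u=O(d)$ makes $\nabla u$ parallel to $\vec n$ up to
$O(d)$.
\end{itemize}
In both cases $(u,\vec n\cdot\nabla u)$ lies within $O(d)$ of the unit circle.
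This proves (\ref{jet}).

To compare the directions at different points, define the symmetric tensor
$T=\nabla u\otimes\nabla u-u\,u''$. By (\ref{jet}),
\[
|T-\vec n\otimes\vec n|\lesssim d\,(1+|u|+|\nabla u|+|u''|).
\]
It also satisfies
\[
\mathrm{div}\,T=f\nabla u-u\nabla f,\qquad\mathrm{tr}\,T=Q-uf .
\]
A traceless real symmetric $2\times2$ matrix $T^\circ$ obeys
$|T^\circ\vec p\,|^2=\frac12|T^\circ|^2p^2$. In momentum space this yields
$|\nabla T|_2\lesssim|\mathrm{div}\,T|_2+|\nabla\,\mathrm{tr}\,T|_2\lesssim\eta$.

Now let $\vec n$ and $\alpha$ be the values at the origin. At time zero we
have $|T(\vec x)-T(0)|_2\lesssim|\vec x|\,\eta$. H\"older's inequality then
gives
\[
\E\,|u''(\vec x)+u(\vec x)\,\vec n\otimes\vec n|\lesssim(1+|\vec x|)\,\eta .
\]
Along the ray in a direction $\vec\omega$, the function $u$ thus solves the
oscillator equation with frequency $\vec n\cdot\vec\omega$, up to a source of
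this size. Its initial data are given by (\ref{jet}). Duhamel's formula and
the bound on $\partial_0u$ give, for all $x\in\mathbb R^3$,
\begin{equation}\label{final}
\E\,|u(x)-\cos(\vec n\cdot\vec x+\alpha)|\lesssim(1+|x|)^3\,\eta .
\end{equation}

It remains to return to $\phi/A=(W+Z^*)/A_0$. Since $|\hat\chi-1|^2\lesssim w$,
Lemma~\ref{shift} gives
\[
|\chi*\phi/A-u|_2\lesssim(\lambda/\delta)^{1/2}+\delta^{1/2}+|z-u|_2
\lesssim\varepsilon .
\]
Averaging (\ref{final}) over the ball proves (\ref{main}) on all sufficiently
large lattices. The functional $\mathrm{dist}_r$ is continuous and
non-negative, so the bound holds in every continuum limit. This completes the
proof of the Theorem.

\section{Conclusions}

At weak coupling, the 3d NC $\lambda\phi^4$ model forms \emph{stripes in the
continuum and in infinite volume, at fixed $\theta$}. Ref.~\cite{BHN} inferred
this from data in the disordered phase. We have proved it directly for the
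ordered configurations, and we have determined the threshold $-3p_*^2$, the
width (\ref{width}) and the amplitude $A$. On the disordered side the same
estimate yields the dispersion relation (\ref{disp}), whose dip lies at the
wave number of the stripes.

Several points remain open. At fixed $g$, the bound (\ref{main}) controls
finitely many stripes, and their number diverges only as $g\to0$. We have not
proved spontaneous breaking of translation symmetry at fixed $g$, which would
require control of the Goldstone mode at all distances. The limits are taken
along subsequences, and part (b) concerns smeared fields, not individual
momenta. The window $|\delta|<g^{1/7}$, which decides the order of the
transition, is not resolved. Finally, we keep the dimensionful coupling
$\lambda$ fixed, whereas the simulations of Ref.~\cite{BHN} kept
$\bar\lambda=a\lambda$ fixed and large. That trajectory is not covered.

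\end{document}
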